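\documentclass{amsart}
\usepackage{amssymb}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\B}{\mathcal B}
\newcommand{\one}{\mathbf 1}
\newcommand{\Lo}{\mathcal L}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\allowdisplaybreaks

\begin{document}

\title[Endpoint estimates for bilinear Bochner--Riesz means]{Endpoint weak--type estimates for bilinear Bochner--Riesz means below the critical index}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The decay of its kernel prevents the bilinear Bochner--Riesz mean from mapping $L^{p_1}\times L^{p_2}$ to $L^{p,\infty}$ when its order is less than $n(\frac1p-1)-\frac12$. We study the mean of exactly this order. In the plane we prove that it is of weak type if and only if $p_1,p_2<\frac43$. For $n\ge3$ we prove weak type when $p_1,p_2<\frac{2(n+1)}{n+3}$ and $p<\frac23$, a range which is asymptotically optimal as $n\to\infty$. On the line the critical order is different, and we settle the strong and weak endpoint problems for all $p<1$.
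\end{abstract}

\maketitle

\section{Introduction}

\subsection{Linear Bochner--Riesz means}
For $1\le p<\frac{2n}{n+1}$, the multiplier $(1-|\xi|^2)_+^\alpha$ of order $\alpha=n(\frac1p-\frac12)-\frac12$ has a kernel that lies in $L^{p,\infty}$ but not in $L^p$. Weak type $(p,p)$ at this order was proved by Christ for $p=1$ \cite{Ch88} and for $p<\frac{2(n+1)}{n+3}$ \cite{Ch87}. Seeger \cite{Se} obtained the full range $p<\frac43$ in the plane. See Tao \cite{T98} for further results in higher dimensions.

\subsection{Bilinear Bochner--Riesz means}
Write $e(t)=e^{2\pi it}$. For $\alpha\ge0$ let
\[\B^\alpha(f,g)(x)=\iint_{\R^{2n}}(1-|\xi|^2-|\eta|^2)_+^\alpha\,\widehat f(\xi)\widehat g(\eta)\,e(x\cdot(\xi+\eta))\,d\xi\,d\eta .\]
Throughout, $1\le p_1,p_2\le\infty$ and $\frac1p=\frac1{p_1}+\frac1{p_2}$. We say that $\B^\alpha$ is of \emph{weak type} or \emph{strong type} if it maps $L^{p_1}\times L^{p_2}$ boundedly to $L^{p,\infty}$ or $L^p$, respectively. The kernel is
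\begin{equation}\label{kernel}
K^\alpha(X)=\sum_\pm e(\pm|X|)\,a_\pm(|X|),\qquad X\in\R^{2n},\ |X|\ge1,
\end{equation}
where $a_\pm$ are classical symbols of order $-n-\alpha-\frac12$. If $\widehat f=\widehat g=1$ on the unit ball, then $\B^\alpha(f,g)(x)=K^\alpha(x,x)$. This example, from Bernicot, Grafakos, Song and Yan \cite{BGSY}, shows that strong type requires $\alpha>\alpha(p)$ and weak type requires $\alpha\ge\alpha(p)$, where
\[\alpha(p)=n\Big(\frac1p-1\Big)-\frac12 .\]

For $p_1,p_2\ge2$, see Jeong, Lee and Vargas \cite{JLV}. For $n\ge2$ and $p_1\le p_2\le2$, the best sufficient condition for strong type that we know in the literature is that of Liu and Wang \cite{LW}, namely $\alpha>\alpha(p)+1-\frac1{p_2}$. It matches the necessary condition only at $p_1=p_2=1$. At that point $\alpha(p)=n-\frac12$ is the critical index, and Choudhary and Shrivastava \cite{CS} recently proved the weak-type estimate for every $n\geq1$. This is the bilinear counterpart of \cite{Ch88}. We prove the counterparts of \cite{Se} and \cite{Ch87}.

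\subsection{Main results}

\begin{theorem}\label{thm2}
Let $n=2$ and $\alpha(p)\ge0$. Then $\B^{\alpha(p)}$ is of weak type if and only if $p_1<\frac43$ and $p_2<\frac43$.
\end{theorem}

\begin{theorem}\label{thm3}
Let $n\ge3$ and $\alpha(p)\geq 0$. Then $\B^{\alpha(p)}$ is of weak type if
\[p_1,p_2<\frac{2(n+1)}{n+3}\quad\text{and}\quad\frac1p>\frac32,\]
and only if $p_1,p_2<\frac{2n}{n+1}$ and $\frac1p\ge\frac32-\frac1n$.
\end{theorem}

\begin{theorem}\label{thm1}
Let $n=1$, $p<1$ and $\alpha=\frac12(\frac1p-1)$. Then $\B^\alpha$ is of weak type, and it is of strong type if and only if $p_1,p_2>1$. No mean of smaller order is of weak type.
\end{theorem}

Some remarks are in order.
\begin{enumerate}
\item In the sufficient ranges of Theorems \ref{thm2} and \ref{thm3}, the proof also shows that $\B^\alpha$ is of strong type exactly when $\alpha>\alpha(p)$. Thus it removes the whole gap $1-\frac1{p_2}$ left in \cite{LW}. At $\alpha=\alpha(p)$, the example above shows that $L^{p,\infty}$ cannot be replaced by $L^{p,q}$ with $q<\infty$.
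\item The two ranges in Theorem \ref{thm3} converge to each other as $n\to\infty$. We do not determine the exact range for any fixed $n\ge3$.
\item For $n\ge2$ we recover the theorem of \cite{CS} without using it. For $n=1$ we quote it for the single case $p_1=p_2=1$.
\item For $n=1$, bounds with $p<1$ and larger $\alpha$ appear in \cite{JS}. The exponent $\frac12(\frac1p-1)$ also occurs in the lower bounds of Grafakos and Li \cite{GL} for circular partial sums. The point of Theorem \ref{thm1} is the behaviour at that exact order.
\end{enumerate}

\subsection{Strategy of the proof}
\begin{enumerate}
\item As in \cite{Ch87,T98}, we deduce the weak-type bound from an estimate at larger exponents for the part of the kernel at distance $R$. That estimate must not lose even a factor $\log R$. Since $p<1$, no orthogonality between different scales is needed.
\item We sort the support of each function by its one-dimensional density, in the sense of Katz and Tao \cite{KT}. High density causes a loss when a function is placed in $\ell^2$, but a gain when it is placed in $\ell^1$. Using both placements cancels the loss. This settles $n\ge3$, and also $n=2$ when the two supports are far apart.
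\item Near the diagonal in the plane, the phase has fold singularities. We decompose dyadically towards them, as Phong and Stein do \cite{PS}. The resulting loss is recovered inside the $L^4$ argument of Fefferman and C\'ordoba \cite{Fe,Co}.
\item The number of these pieces is logarithmic in $R$. We replace it by a quantity logarithmic in the size of the supports, using a variant of Tao's selection of sparse scales \cite{T99}.
\end{enumerate}

\subsection*{Organization of the paper}
Section \ref{s2} reduces the sufficiency in Theorems \ref{thm2} and \ref{thm3} to one scale. Section \ref{s3} reduces it further to three propositions, which are proved in Sections \ref{s4}--\ref{s6}. The oscillatory integral estimates they need are in Section \ref{s7}. Section \ref{s8} treats $n=1$, and Section \ref{s9} contains the counterexamples.

\section{Reduction to a single scale}\label{s2}

Fix a Schwartz function $\varphi$ with $\widehat\varphi=1$ on $B(0,1)$ and $\operatorname{supp}\widehat\varphi\subset B(0,2)$. Let $\Lambda=\frac14\Z^n$. By Poisson summation,
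\[\B^\alpha(f,g)(x)=4^{-2n}\sum_{y,z\in\Lambda}K^\alpha(x-y,x-z)\,(\varphi*f)(y)\,(\varphi*g)(z),\]
and $\|\varphi*f\|_{\ell^q(\Lambda)}\lesssim\|f\|_{L^q}$. So until Section \ref{s9} we take $f,g$ to be finitely supported functions on $\Lambda$, with $\ell^q$ norms. For $R=2^j$ and $a\in C_c^\infty([\frac12,2])$ put
\[\Phi=\big(|x-y|^2+|x-z|^2\big)^{1/2},\qquad T_R(f,g)(x)=\sum_{y,z}e(\Phi)\,a(\Phi/R)\,f(y)g(z).\]
By \eqref{kernel}, $\B^\alpha$ is a sum over $j\ge0$ of operators $R^{-n-\alpha-\frac12}T_R$ and their complex conjugates, with $a$ in a bounded subset of $C_c^\infty$. The term $j=0$ is instead a bounded kernel of bounded support. All our estimates are trivial for that term, and for bounded $R$.

Let $P_2=\frac43$ and $P_n=\frac{2(n+1)}{n+3}$ for $n\ge3$.

\begin{proposition}\label{single}
Let $n\ge2$, $1\le q_1,q_2<P_n$ and $\frac1{q_1}+\frac1{q_2}>\frac32$. If $f,g$ are supported in a ball of radius $CR$, then
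\[\|T_R(f,g)\|_{2/3}\lesssim R^{3n/2}\|f\|_{q_1}\|g\|_{q_2}.\]
\end{proposition}

\begin{proof}[Proof of the sufficiency in Theorems \ref{thm2} and \ref{thm3}]
Choose $q_i>p_i$ as in Proposition \ref{single}. Let $\|f\|_{p_1}=\|g\|_{p_2}=1$ and $\lambda>0$. Put
\begin{equation}\label{omega}
\mu=\sum_y\big(|f(y)|^{p_1}+|g(y)|^{p_2}\big)\delta_y,\qquad\Omega=\{M\mu>\lambda^p\},
\end{equation}
where $M$ is the Hardy--Littlewood maximal operator. Then $|\Omega|\lesssim\lambda^{-p}$.

Let $Q\not\subset\Omega$ be a dyadic cube of side $R$, and let $h_R=\lambda^pR^n$. On $Q$, the function $T_R(f,g)$ depends only on the values of $f,g$ in $5Q$, and $\mu(5Q)\lesssim h_R$. Hence
\[U_Q=\sum_{y\in5Q}\Big(\frac{|f(y)|^{p_1}}{h_R}\Big)^{q_1/p_1}\lesssim1,\qquad V_Q=\sum_{z\in5Q}\Big(\frac{|g(z)|^{p_2}}{h_R}\Big)^{q_2/p_2}\lesssim1 .\]
Since $\frac2{3q_1}+\frac2{3q_2}\ge1$, Proposition \ref{single} gives
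\[\int_Q|R^{-n/p}T_R(f,g)|^{2/3}\lesssim\lambda^{2/3}R^nU_Q^{\frac2{3q_1}}V_Q^{\frac2{3q_2}}\lesssim\lambda^{2/3}R^n(U_Q+V_Q).\]
Summing a geometric series in $R$,
\[\sum_{R,Q}R^nU_Q\lesssim\lambda^{-p}\sum_y|f(y)|^{p_1}\sum_{R:\,h_R\gtrsim|f(y)|^{p_1}}\Big(\frac{|f(y)|^{p_1}}{h_R}\Big)^{\frac{q_1}{p_1}-1}\lesssim\lambda^{-p},\]
and likewise for $V_Q$. As $n+\alpha(p)+\frac12=\frac np$, we obtain $\int_{\Omega^c}|\B^{\alpha(p)}(f,g)|^{2/3}\lesssim\lambda^{\frac23-p}$. Chebyshev's inequality finishes the proof.
\end{proof}

Taking $q_i=p_i$ and using H\"older's inequality on each $Q$ gives $\|T_R(f,g)\|_p\lesssim R^{n/p}\|f\|_{p_1}\|g\|_{p_2}$. This proves strong type for $\alpha>\alpha(p)$.

\section{Decomposition of the single-scale operator}\label{s3}

Let $E,F\subset\Lambda\cap B(0,CR)$ be nonempty, $|f|\le\one_E$, $|g|\le\one_F$ and $N\ge|E|+|F|$. We write $X\lessapprox Y$ if $X\le C_\epsilon N^\epsilon Y$ for every $\epsilon>0$. An error is \emph{negligible} if it carries a factor $O(R^{-M})$ for every $M$. We claim that
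\begin{equation}\label{restricted}
\|T_R(f,g)\|_{2/3}\lessapprox R^{3n/2}|E|^{a_1}|F|^{a_2}\quad\text{if }a_1+a_2=\tfrac32,\ a_1,a_2\ge1/P_n .
\end{equation}
This implies Proposition \ref{single}. Indeed, we can choose such $a_i<1/q_i$. If $\|f\|_{q_1}=\|g\|_{q_2}=1$, the set where $|f|\sim2^{-k}$ has $O(2^{kq_1})$ points, and similarly for $g$. So \eqref{restricted} with small $\epsilon$ can be summed over these level sets.

For $n\ge3$, \eqref{restricted} follows from H\"older's inequality and the next proposition.

\begin{proposition}\label{L1}
Let $a_1,a_2$ be as in \eqref{restricted}. Suppose that $n\ge3$, or that $n=2$ and $\operatorname{dist}(E,F)\ge c_0R$ for a fixed $c_0>0$. Then $\|T_R(f,g)\|_1\lessapprox R^n|E|^{a_1}|F|^{a_2}$.
\end{proposition}

Now let $n=2$, so that $a_1=a_2=\frac34$. Put
\[D_1=\frac{(x-y)\cdot(z-y)}{R^2},\qquad D_2=\frac{(x-z)\cdot(y-z)}{R^2},\qquad D_1+D_2=\frac{|y-z|^2}{R^2}.\]
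Fix small absolute constants $w_0,\delta_0$, and let $0<\nu\le\frac1{10}$. For $w\le w_0$ and $\delta\in(0,\delta_0]\cup\{1\}$, let $T^{w,\delta}$ be $T_R$ with its kernel multiplied by $\chi(D_1/\delta w^2,D_2/w^2)$. Here $\chi(s,t)$ lies in a bounded subset of $C_c^\infty(\R^2)$. We call this piece
\begin{itemize}
\item \emph{regular} if $\delta^3w^4R\ge R^\nu$ and $|s|\sim|t|\sim1$ on $\operatorname{supp}\chi$;
\item \emph{terminal} if $\delta^3w^4R\sim R^\nu$, and either $\delta=1$ or $|t|\sim1$ on $\operatorname{supp}\chi$.
\end{itemize}
Put $\Lo=1$ for a regular piece and $\Lo=R^\nu$ for a terminal one. Pieces with $D_1$ and $D_2$ interchanged are covered by symmetry.

\begin{proposition}\label{near}
If $E\cup F$ lies in a ball of radius $O(wR)$, then
\[\|T^{w,\delta}(f,g)\|_{2/3}\lessapprox\Lo\log(1/w)\,R^3|E|^{3/4}|F|^{3/4}.\]
\end{proposition}

\begin{proposition}\label{cluster}
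There is an absolute constant $C_1\geq2$ with the following property. Let $\rho\ge1$ and $(N\rho)^{C_1}\le\rho'\le R$ be dyadic, and let $E\cup F$ lie in a ball of radius $O(R/\rho')$. Suppose that each dyadic $\rho'$-square contains at most $m$ dyadic $\rho$-squares meeting $E$, and at most $m$ meeting $F$. Then
\[\|T_R(f,g)\|_{2/3}\lessapprox m^{1/2}R^3|E|^{3/4}|F|^{3/4}.\]
\end{proposition}

\begin{proof}[Proof of \eqref{restricted} for $n=2$]
Given a dyadic number $d_0$, partition $\R^2\times\R^2$ into products $Q\times Q'$ of dyadic squares in the Whitney manner. These are equal or adjacent squares of side $d_0$, and squares of side $d\ge d_0$ at distance $\sim d$. For fixed $d$,
\[\sum_{Q,Q'}|E\cap Q|^{1/2}|F\cap Q'|^{1/2}\lesssim|E|^{1/2}|F|^{1/2}.\]
Since $\|\cdot\|_{2/3}^{2/3}$ is subadditive, it suffices to treat one pair $(Q,Q')$, provided that the number of values of $d$ is $\lessapprox1$.

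Pairs with $d\ge c_0R$ are covered by Proposition \ref{L1}. For the other Whitney pairs, $(d/R)^2\lesssim|(D_1,D_2)|\lesssim d/R$. We split the kernel dyadically according to $|(D_1,D_2)|\sim w^2$, and then dyadically towards the two coordinate axes. This produces pieces $T^{w,\delta}$ with $d\lesssim wR$, and $w\le w_0$ if $c_0$ is small.

Fix $\epsilon>0$ and an integer $K>2/\epsilon$. Let $\rho_0=1$, and let $\rho_{k+1}$ be the least dyadic number that is at least $(N\rho_k)^{C_1}$. Then $\rho_K\le N^{C(\epsilon)}$.

\emph{Case 1: $R\le\rho_K^{100}$.} Here $\log R\lesssim_\epsilon\log N$, and we choose $\nu=\nu(\epsilon)$ with $R^\nu\le N^\epsilon$. Take $d_0\sim R^{1/2}$ and stop both dyadic decompositions when $\delta^3w^4R\sim R^\nu$. For adjacent squares $|(D_1,D_2)|\lesssim R^{-1/2}$, so they give one terminal piece with $\delta=1$. There are $O(\log^3R)$ triples $(d,w,\delta)$, and Proposition \ref{near} applies to each.

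\emph{Case 2: $R>\rho_K^{100}$.} For $y\in E$, let $n_k(y)$ be the number of points of $E$ in the dyadic $\rho_k$-square containing $y$. Call $k\in\{0,\dots,K-1\}$ bad for $y$ if $n_{k+1}(y)>N^\epsilon n_k(y)$. Each $y$ has fewer than $1/\epsilon$ bad indices. Partition $E$ according to the set of bad indices, and do the same for $F$. There are at most $4^K$ pairs of classes, so we may restrict $f,g$ to one pair. Some index $k$ is bad for neither class. The counting hypothesis of Proposition \ref{cluster} then holds with $\rho=\rho_k$, $\rho'=\rho_{k+1}$ and $m=N^\epsilon$.

Take $d_0=R/\rho'$. Proposition \ref{cluster} handles the adjacent squares. For the other pairs $w\gtrsim1/\rho'$, and we stop the decomposition towards the axes at $\delta\sim\min\{\delta_0,N^{-2}\}$. This gives $O_\epsilon(\log^3N)$ triples $(d,w,\delta)$, all regular with $\nu=\frac1{10}$, to which Proposition \ref{near} applies. In each remainder, $|y-z|\sim wR$ and one of the $D_i$ is $O(N^{-2}w^2)$. For fixed $y,z$, this confines $x$ to a set of measure $O(N^{-2}R^2)$. So the remainder has $L^1$ norm $O(R^2)$ and $L^{2/3}$ norm $O(R^3)$, which is acceptable.

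In both cases the total loss is $C_\epsilon N^{O(\epsilon)}$.
\end{proof}

\section{The $L^1$ estimate}\label{s4}

Let $B$ be a ball of radius $O(R)$ that contains the support of $T_R(f,g)$. Put $\sigma_y(x)=|x-y|^2/R$, and let $k(\sigma)=e(\sqrt{R\sigma})\,a(\sqrt{\sigma/R})$ for $\sigma>0$ and $k(\sigma)=0$ otherwise. The kernel of $T_R$ is $k(\sigma_y+\sigma_z)$. For $u\in\R$ define
\[H_{y,u}g(x)=\sum_zg(z)\,k\big(\sigma_y(x)+u+\sigma_z(x)\big).\]

\begin{lemma}\label{radial}
Let $1\le\rho\lesssim R$.
\begin{enumerate}
\item[(a)] If $f$ is supported in $B(y_0,\rho)$, then up to a negligible error
\[\|T_R(f,g)\|_1\lesssim(\rho R^n)^{1/2}\|f\|_2\sup_{|u|\le C\rho+\sqrt R}\|H_{y_0,u}g\|_{L^2(B)}.\]
\item[(b)] If $g$ is supported in a ball of radius $\rho$, then $\|H_{y,u}g\|_{L^2(B)}\lesssim(\rho R^n)^{1/2}\|g\|_2$ for all $y,u$.
\end{enumerate}
\end{lemma}

\begin{proof}
On the support of $k$, the derivative of $\sqrt{R\sigma}$ lies in $[\frac14,1]$. Take a Schwartz function $\psi$ with $\widehat\psi=1$ on $[\frac18,2]$ and $\operatorname{supp}\widehat\psi\subset[\frac1{16},4]$. Integration by parts shows that $k-k*\psi$ is negligible. Put
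\[\mathcal F(x,u)=\sum_yf(y)\,\psi\big(\sigma_y(x)-\sigma_{y_0}(x)-u\big).\]
Up to a negligible error, for every real $s$,
\begin{equation}\label{repro}
\sum_yf(y)k(\sigma_y(x)+s)=\int\mathcal F(x,u)\,k(\sigma_{y_0}(x)+u+s)\,du .
\end{equation}
Apply Plancherel's theorem in $u$, and then Parseval's identity for Fourier series in $x$:
\[\int_B\int|\mathcal F|^2\,du\,dx\lesssim\int_{1/16}^4\int_B\Big|\sum_yf(y)\,e\Big(\tau\frac{|y|^2-2x\cdot y}R\Big)\Big|^2dx\,d\tau\lesssim R^n\|f\|_2^2 .\]
On $B$ we have $|\sigma_y-\sigma_{y_0}|\lesssim\rho$. So for $|u|\ge C\rho$ we have $|\mathcal F|\lesssim|u|^{-M}\|f\|_1\lesssim|u|^{-M}\rho^{n/2}\|f\|_2$. Consequently
\begin{equation}\label{Fbound}
\int\|\mathcal F(\cdot,u)\|_{L^2(B)}\,du\lesssim(\rho R^n)^{1/2}\|f\|_2,
\end{equation}
and the range $|u|>C\rho+\sqrt R$ is negligible. By \eqref{repro}, $T_R(f,g)=\int\mathcal F(\cdot,u)H_{y_0,u}g\,du$ up to a negligible error, so Cauchy--Schwarz in $x$ gives (a). For (b), use \eqref{repro} and \eqref{Fbound} with $g$ in place of $f$, together with $|k|\lesssim1$.
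\end{proof}

\begin{proof}[Proof of Proposition \ref{L1}]
Let $\kappa=\frac{n-1}2$ if $n\ge3$ and $\kappa=1$ if $n=2$. When $n=2$, we subdivide so that $E$ and $F$ have diameter at most $c_1R$, with $c_1$ small in terms of $c_0$. The phase of $H_{y,u}$ is $(2|x-m|^2+b)^{1/2}$, where $m=\frac{y+z}2$ and $b=\frac12|y-z|^2+Ru$. Insert a smooth cutoff in $x$ that majorizes $\one_B$. By Lemma \ref{corr} below, the kernel of $H_{y,u}^*H_{y,u}$ is
\begin{equation}\label{TT}
O\big(R^n(1+|z-z'|)^{-\kappa}\big).
\end{equation}
For $n=2$ this uses part (b) of that lemma. It applies when $y\in E$, $z,z'\in F$ and $|u|\lesssim c_1R$, which is the only range needed.

For $y\in E$, let $\Theta(y)$ be the supremum of $|E\cap B(y,\rho)|/\rho$ over $\rho\geq1$. Then $1\le\Theta(y)\le|E|$. For dyadic $\Theta$ put $E_\Theta=\{y:\Theta\le\Theta(y)<2\Theta\}$, and define $F_{\Theta'}$ in the same way. There are $O(\log N)$ classes, so we may assume that $f,g$ are supported in $E_\Theta,F_{\Theta'}$.

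Put $\rho=(\Theta')^{1/\kappa}$ and cut $F_{\Theta'}$ by a grid of cubes of side $\rho$. Expand $\|H_{y,u}g\|_2^2$. By Lemma \ref{radial}(b), pairs of equal or adjacent cubes contribute $O(\rho R^n|F|)$. By \eqref{TT}, the other pairs contribute at most a constant times
\[R^n|F|\sum_{\text{dyadic }r\gtrsim\rho}r^{-\kappa}\min\{\Theta'r,N\}\lesssim R^n|F|\,\Theta'\rho^{1-\kappa}\log N=\rho R^n|F|\log N .\]

By Vitali's lemma, $E_\Theta$ is covered by balls $B(y_i,\rho_i)$ with $y_i\in E$, $1\le\rho_i\lesssim1+\operatorname{diam}E$ and $\sum\rho_i\lesssim|E|/\Theta$. Split $f=\sum f_i$ accordingly, with disjoint supports. Then $\sum\rho_i^{1/2}\|f_i\|_2\lesssim|E|\Theta^{-1/2}$, and Lemma \ref{radial}(a) gives
\[\|T_R(f,g)\|_1\lessapprox R^n|E|\,|F|^{1/2}\,\Theta^{-\frac12}(\Theta')^{\frac1{2\kappa}} .\]
By symmetry, also
\[\|T_R(f,g)\|_1\lessapprox R^n|E|^{1/2}|F|\,\Theta^{\frac1{2\kappa}}(\Theta')^{-\frac12}.\]
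Take the geometric mean with weights $t$ and $1-t$. The powers of $\Theta$ and $\Theta'$ are nonpositive when $\frac1{\kappa+1}\le t\le\frac\kappa{\kappa+1}$. We obtain $a_1=\frac{1+t}2$ and $a_2=1-\frac t2$, and these cover exactly the pairs in \eqref{restricted}.
\end{proof}

\section{The near-diagonal estimate in the plane}\label{s5}

In this section we prove Proposition \ref{near}. We centre the given ball at the origin, so that $|x|\sim R$ on the support of the kernel.

\subsection{Sectors and rescaling}
Write $T^{w,\delta}=\sum_\theta T_\theta$, using a smooth partition of unity in $x/|x|$ subordinate to arcs $\theta$ of length $w$. We may assume that all these arcs lie in one arc of length $1$. For fixed $\theta$ we use coordinates with $e_1\in\theta$. An $s\times t$ rectangle has its side of length $s$ parallel to $e_1$.

Cover the ball by $w^2R\times wR$ rectangles $S$, called \emph{slabs}. Insert a smooth partition of unity $\chi_S(y)$, and a smooth cutoff to $|z|\lesssim wR$. Since $|D_1|\lesssim w^2$, we have $|y_1-z_1|\lesssim w^2R$. So $z$ lies in a fixed dilate $S^*$ of $S$. Call the resulting amplitude $A(x,y,z)$, and introduce the rescaled variables
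\[x=(R\tilde x_1,wR\tilde x_2),\quad y=y_S+(w^2R\tilde y_1,wR\tilde y_2),\quad z=y_S+(w^2R\tilde z_1,wR\tilde z_2).\]
Put $\xi=(x-y)/\Phi$ and $\eta=(x-z)/\Phi$. Then
\[\nabla_y\Phi=-\xi,\qquad\nabla_z\Phi=-\eta,\qquad\nabla_x\Phi=\xi+\eta,\qquad|\xi|^2+|\eta|^2=1.\]
We have $\Phi^2=2(x_1-y_1)^2(1+w^2\Psi)$, with $\Psi$ uniformly smooth in the rescaled variables. It follows that
\begin{equation}\label{smooth}
\frac{\xi_1-2^{-1/2}}{w^2},\quad\frac{\xi_2}w,\quad\frac{\eta_1-2^{-1/2}}{w^2},\quad\frac{\eta_2}w,\quad\frac{D_1}{w^2},\quad\frac{D_2}{w^2}
\end{equation}
are bounded, with all their derivatives, in these variables. Thus $A$ is \emph{$\delta$-smooth}, meaning that its rescaled derivatives of order $k$ are $O(\delta^{-k})$. We use the following fact repeatedly.

\smallskip
\noindent\textbf{(F)} \emph{Let $A$ be $\delta$-smooth. Up to a negligible error, the Fourier transform of $e(\Phi)A$ in $x$, $y$ or $z$ is supported in the $C\delta w^2\times C\delta w$ neighbourhood of the set of values of the corresponding gradient of $\Phi$ on $\operatorname{supp}A$.}
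\smallskip

To see this, cut $A$ into rescaled cubes of side $\delta$. Then integrate by parts in a coordinate in which the frequency leaves that neighbourhood. By \eqref{smooth}, each integration gains at least a factor $\delta^2w^4R\gtrsim R^\nu$.

In particular, in $T_\theta$ we may replace $g$ by the function $g_\theta=\Pi_\theta g$ on $\R^2$. Here $\Pi_\theta$ is a smooth Fourier multiplier adapted to the $Cw^2\times Cw$ rectangle $\tau_\theta$ centred at $e_1/\sqrt2$.

Suppose that $\delta<1$. Then $|y-z|\sim wR$, and $y-z$ is almost perpendicular to $x-y$. Cover $S$ by $\delta w^2R\times\delta wR$ \emph{cells} $Y$ with centres $y_Y$. Cover the directions of $x-y$ by arcs $\omega$ of length $\delta w$ with centres $e_\omega$. Smooth partitions of unity give $A=\sum A_{Y,\omega}$, with each $A_{Y,\omega}$ $\delta$-smooth. On $\operatorname{supp}A_{Y,\omega}$, the point $x$ lies in a tube $X_{Y,\omega}$ of length $O(R)$ and width $O(\delta wR)$ around the line $y_Y+\R e_\omega$. The point $z$ lies in
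\[L_{Y,\omega}=\{z:\ |z-y_Y|\sim wR,\ |(z-y_Y)\cdot e_\omega|\lesssim\delta w^2R\}.\]
If $\delta=1$, we use a single arc $\omega$, a single cell $Y=S$, and $L_{Y,\omega}=S^*$. A \emph{column} is the set of cells with a given range of $y_2$. Since $w^{-2}\lesssim R^{-\nu}\delta w^2R$, we have the following.
\begin{enumerate}
\item[(O1)] For fixed $Y$, each square of side $w^{-2}$ meets $O(1)$ of the sets $L_{Y,\omega}$.
\item[(O2)] For fixed $\omega$, the sets $L_{Y,\omega}$ with $Y$ in one column have bounded overlap.
\end{enumerate}

The next lemma is proved in Section \ref{s7}.

\begin{lemma}\label{fold}
Let $A'$ be $\delta$-smooth and satisfy the support conditions of $A_{Y,\omega}$. For fixed $y$ and for fixed $z$, respectively,
\begin{align}
\Big\|\int e(\Phi)A'u(z)\,dz\Big\|_{L^2(dx)}&\lesssim\Lo Rw^{-1}\delta^{-1/2}\|u\|_2,\label{foldy}\\
\Big\|\int e(\Phi)A'v(y)\,dy\Big\|_{L^2(dx)}&\lesssim\Lo Rw^{-1}\|v\|_2 .\label{foldz}
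\end{align}
Moreover, there are Fourier projections $P_\omega$, independent of $Y$, such that $\sum_\omega\|P_\omega u\|_2^2\lesssim\|u\|_2^2$ and replacing $u$ by $P_\omega u$ in the integral in \eqref{foldy} causes a negligible error.
\end{lemma}

We also need to freeze one variable on a small square. Let $v$ be supported in a square $q$ of side $w^{-2}$ with centre $y_q$, and put $e_q(x)=(x-y_q)/|x-y_q|$. Since $|\xi|=2^{-1/2}+O(w^2)$ and $w^4R\gtrsim1$, the function
\[\Phi(x,y,z)-\Phi(x,y_q,z)+(y-y_q)\cdot e_q(x)/\sqrt2\]
is bounded, with all its derivatives, in the variables $\tilde x$, $w^2(y-y_q)$, $\tilde z$. Multiply its exponential by $A_{Y,\omega}$ and expand in a Fourier series in $y$ on $2q$. This gives
\begin{equation}\label{freeze}
\int e(\Phi)A_{Y,\omega}\,v\,dy=\sum_{\gamma\in\Z^2}\frac{e(\Phi(x,y_q,z))\,A_\gamma(x,z)}{(1+|\gamma|)^3}\;\widehat{v_\gamma}\Big(\frac{e_q(x)}{\sqrt2}\Big).
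\end{equation}
Here $v_\gamma$ is a translate of a modulation of $v$, and the $A_\gamma$ are uniformly admissible in Lemma \ref{fold}. The same formula holds with $y$ and $z$ interchanged. Finally, the $L^2$ trace inequality for the circle gives
\begin{equation}\label{trace}
\int_{\mathbb S^1}|\widehat{v_\gamma}(e/\sqrt2)|^2\,de\lesssim w^{-2}\|v\|_2^2 .
\end{equation}

\subsection{The estimate on one slab}
For $1\le l\lesssim1/w$, tile the plane by $w^{-2}\times lw^{-1}$ rectangles $U$, and put $\|u\|_{s,l}=(\sum_U\|u\|_{L^2(U)}^s)^{1/s}$. We write $\|u\|_{[s]}$ when the tiles are squares of side $w^{-2}$. Translating the tiling, or rotating it by an angle $O(lw)$, changes the norm by a bounded factor. In particular, convolution with an $L^1$ function is bounded in these norms.

\begin{lemma}\label{slab}
Let $|h|\le1$, $1\le s<\frac43$ and $G(y)=\iint e(\Phi)A\,h(x)u(z)\,dx\,dz$. If $y_2$ varies by $O(wR/l)$ on the set $\mathcal O$, then
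\[\|G\one_{\mathcal O}\|_{4,l}\lesssim\Lo R^2w^{-2}\|u\|_{[s]}.\]
\end{lemma}

\begin{proof}
We omit negligible errors, and put $\mathcal R=\Lo R^2w^{-2}$. Define $G_{Y,\omega}$ using $A_{Y,\omega}$ in place of $A$, and put
\[\mathfrak p_{Y,\omega}=\|\one_{L_{Y,\omega}}P_\omega u\|_2,\qquad\mathfrak m_{Y,\omega}=\|\one_{L_{Y,\omega}}u\|_{[1]}.\]

In $G_{Y,\omega}$ we may replace $u$ by $\one_{L_{Y,\omega}}P_\omega u$. Since $|X_{Y,\omega}|\lesssim\delta wR^2$, Cauchy--Schwarz and \eqref{foldy} give $|G_{Y,\omega}|\lesssim\mathcal Rw^{3/2}\mathfrak p_{Y,\omega}$. Next, test $G_{Y,\omega}$ against a function supported in a square $q$ of side $w^{-2}$. By \eqref{freeze}, \eqref{trace}, \eqref{foldy} and Cauchy--Schwarz in $x$, we get $\|G_{Y,\omega}\|_{L^2(q)}\lesssim\mathcal R\delta^{-1/2}\mathfrak p_{Y,\omega}$. A tile has area $lw^{-3}$, so these two bounds give
\begin{equation}\label{A}
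\|G_{Y,\omega}\|_{\infty,l}\lesssim\mathcal R\min\{l,\delta^{-1}\}^{1/2}\,\mathfrak p_{Y,\omega}.
\end{equation}

Now split $u$ into its restrictions to squares $q$ of side $w^{-2}$, and apply \eqref{freeze} in the variable $z$. If $\delta<1$, the centre $z_q$ of a relevant square is at distance $\sim wR$ from the axis of $X_{Y,\omega}$. So every ray from $z_q$ meets $X_{Y,\omega}$ in a set of length $O(\delta R)$. This is trivially true for $\delta=1$ as well. By \eqref{trace}, the last factor in \eqref{freeze} therefore has $L^2(X_{Y,\omega})$ norm $O(\delta^{1/2}Rw^{-1}\|u\|_{L^2(q)})$. Duality, Cauchy--Schwarz in $x$ and \eqref{foldz} give
\begin{equation}\label{Bv}
\|G_{Y,\omega}\|_2\lesssim\mathcal R\,\delta^{1/2}\,\mathfrak m_{Y,\omega}.
\end{equation}
Combining \eqref{A} and \eqref{Bv},
\[\|G_{Y,\omega}\|_{4,l}^4\le\|G_{Y,\omega}\|_{\infty,l}^2\|G_{Y,\omega}\|_2^2\lesssim\mathcal R^4\min\{l\delta,1\}\,\mathfrak p_{Y,\omega}^2\mathfrak m_{Y,\omega}^2 .\]

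By (F), $G_{Y,\omega}=\Gamma_\omega G_{Y,\omega}$. Here $\Gamma_\omega$ is a smooth multiplier adapted to the rectangle centred at $-e_\omega/\sqrt2$ with sides $Cw^2$ along $e_\omega$ and $C\delta w$ across it. These rectangles have bounded overlap. So the map $(V_\omega)\mapsto\sum\Gamma_\omega V_\omega$ is bounded from $\ell^2(L^2)$ to $L^2$. By the triangle inequality, it is also bounded from $\ell^1(\|\cdot\|_{\infty,l})$ to $\|\cdot\|_{\infty,l}$. Interpolation, H\"older's inequality and (O1) give
\begin{align*}
\Big\|\sum_\omega G_{Y,\omega}\Big\|_{4,l}^4&\lesssim\Big(\sum_\omega\|G_{Y,\omega}\|_{4,l}^{4/3}\Big)^3\\
&\lesssim\mathcal R^4\min\{l\delta,1\}\Big(\sum_\omega\mathfrak p_{Y,\omega}^2\Big)\Big(\sum_\omega\mathfrak m_{Y,\omega}\Big)^2\\
&\lesssim\mathcal R^4\min\{l\delta,1\}\,\|u\|_{[1]}^2\sum_\omega\mathfrak p_{Y,\omega}^2 .
\end{align*}
By (O2) and Lemma \ref{fold}, the sum of $\mathfrak p_{Y,\omega}^2$ over all $\omega$ and all $Y$ in one column is $O(\|u\|_2^2)$. The set $\mathcal O$ meets $O(1/\min\{l\delta,1\})$ columns, and each tile meets $O(1)$ cells. Therefore
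\[\|G\one_{\mathcal O}\|_{4,l}\lesssim\mathcal R\,\|u\|_{[1]}^{1/2}\|u\|_2^{1/2}.\]
Apply this to the restriction of $u$ to the $n_k$ squares $q$ with $\|u\|_{L^2(q)}\sim2^k$. Since $s<\frac43$, we have $\sum_k2^kn_k^{3/4}\lesssim\|u\|_{[s]}$, and the lemma follows.
\end{proof}

\subsection{Summation over sectors}
Let $V_\theta$ have Fourier support in $\tau_\theta$ for all $\theta$, or in $-\tau_\theta$ for all $\theta$. The sets $\tau_\theta+\tau_{\theta'}$ have bounded overlap \cite{Fe,Co}, so
\begin{equation}\label{cordoba}
\Big\|\sum_\theta V_\theta\Big\|_4^4\lesssim\sum_{\theta,\theta'}\int|V_\theta|^2|V_{\theta'}|^2 .
\end{equation}
We have $|V_\theta|^2\lesssim|V_\theta|^2*\varpi_\theta$, where $\varpi_\theta$ is an $L^1$-normalized, rapidly decaying weight adapted to the $w^{-2}\times w^{-1}$ rectangle dual to $\tau_\theta$. Put $l=1+\operatorname{dist}(\theta,\theta')/w$. Then $\varpi_\theta*\varpi_{\theta'}$ is $O(w^3/l)$, and decays rapidly away from a $w^{-2}\times lw^{-1}$ tile. Hence
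\begin{equation}\label{transv}
\int|V_\theta|^2|V_{\theta'}|^2\lesssim\frac{w^3}l\,\|V_\theta\|_{4,l}^2\|V_{\theta'}\|_{4,l}^2 .
\end{equation}
Note that $\sum_{\theta'}l^{-1}\lesssim\log(1/w)$ for each $\theta$.

We first apply this to $g$. Since $\|\cdot\|_{4,l}\lesssim\|\cdot\|_{[4]}$, \eqref{cordoba} and \eqref{transv} give
\[\Big\|\sum\Pi_\theta^* V_\theta\Big\|_4^4\lesssim w^3\log(1/w)\sum\|V_\theta\|_{[4]}^4\]
for arbitrary $V_\theta$. The $\ell^4(\Lambda)$ norm of a function with Fourier support in a fixed ball is controlled by its $L^4$ norm. So by duality
\[\Big(\sum_\theta\|g_\theta\|_{[4/3]}^{4/3}\Big)^{3/4}\lesssim w^{3/4}\log^{1/4}(1/w)\,|F|^{3/4}.\]
Also $\|g_\theta\|_{[1]}\lesssim w^{3/2}|F|$. Put $\beta_\theta=\|g_\theta\|_{[s]}+w^{3/2}$. Given $\epsilon>0$, take $s<\frac43$ close enough to $\frac43$. H\"older's inequality then gives
\begin{equation}\label{beta}
\Big(\sum_\theta\beta_\theta^{4/3}\Big)^{3/4}\lesssim N^\epsilon w^{3/4}\log^{1/4}(1/w)\,|F|^{3/4}.
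\end{equation}

Now choose $|h_\theta|\le1$ with $\|T_\theta(f,g)\|_1=\int h_\theta T_\theta(f,g)$. Up to a negligible error, this equals $\sum_yf(y)G^\theta(y)$. Here $G^\theta=\sum_SG^{\theta,S}$, and $G^{\theta,S}$ is the function of Lemma \ref{slab} with $h=h_\theta$ and $u=g_\theta\one_{S^*}$. It is supported in a dilate of $S$, and by (F) its Fourier transform is negligible outside $-\tau_\theta$.

Apply \eqref{transv} to $G^{\theta,S}$ and $G^{\theta',S'}$. The weight $\varpi_\theta*\varpi_{\theta'}$ is negligible outside a disc of radius $w^2R$. So both functions may be restricted to the intersection $\mathcal O$ of fixed dilates of $S$ and $S'$. These slabs have thickness $\sim w^2R$, and unless $l\sim1$ they meet at an angle $\sim lw$. Hence $\mathcal O$ has diameter $O(wR/l)$, and Lemma \ref{slab} applies to both functions. The slabs for a given $\theta$ have bounded overlap, and $\sum_S\|g_\theta\one_{S^*}\|_{[s]}^2\lesssim\beta_\theta^2$. Therefore
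\[\int|G^\theta|^2|G^{\theta'}|^2\lesssim\Lo^4R^8w^{-5}\,l^{-1}\beta_\theta^2\beta_{\theta'}^2 .\]
By \eqref{cordoba}, for any $t_\theta\ge0$,
\[\Big\|\sum_\theta t_\theta\beta_\theta^{-1}G^\theta\Big\|_{\ell^4(\Lambda)}\lesssim\Lo R^2w^{-5/4}\log^{1/4}(1/w)\Big(\sum_\theta t_\theta^4\Big)^{1/4}.\]
Pairing with $f$ and using duality in $(t_\theta)$, we get
\begin{equation}\label{fside}
\Big(\sum_\theta\big(\beta_\theta^{-1}\|T_\theta(f,g)\|_1\big)^{4/3}\Big)^{3/4}\lesssim\Lo R^2w^{-5/4}\log^{1/4}(1/w)\,|E|^{3/4}.
\end{equation}
Finally, $T_\theta(f,g)$ is supported in a set of measure $O(wR^2)$. By H\"older's inequality, \eqref{beta} and \eqref{fside},
\begin{align*}
\|T^{w,\delta}(f,g)\|_{2/3}&\lesssim(wR^2)^{1/2}\Big(\sum_\theta\|T_\theta(f,g)\|_1^{2/3}\Big)^{3/2}\\
&\lesssim N^\epsilon\Lo\log^{1/2}(1/w)\,R^3|E|^{3/4}|F|^{3/4}.
\end{align*}
This proves Proposition \ref{near}. \qed

\section{The estimate for adjacent squares}\label{s6}

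\begin{proof}[Proof of Proposition \ref{cluster}]
Centre the given ball at the origin. The output is supported where $|x|\sim R$, and all integrals in $x$ below are over this annulus. Put $\mathbf e=x/(\sqrt2|x|)$. Let $f_q$ and $g_{q'}$ be the restrictions of $f$ and $g$ to the dyadic $\rho$-squares meeting $E$ and $F$, respectively. Define
\[a_q=(1+|\widehat{f_q}(\mathbf e)|^2)^{1/2},\qquad b_{q'}=(1+|\widehat{g_{q'}}(\mathbf e)|^2)^{1/2},\qquad W=\sum_qa_q^{4/3}\sum_{q'}b_{q'}^{4/3}\ge1 .\]
On the ball, $\nabla_y\Phi$ and $\nabla_z\Phi$ both equal $-\mathbf e+O(1/\rho')$. Linearizing the phase on $q\times q'$ gives
\[|T_R(f_q,g_{q'})|\lesssim|\widehat{f_q}(\mathbf e)||\widehat{g_{q'}}(\mathbf e)|+N^2\rho/\rho'\lesssim a_qb_{q'} .\]

Decompose $f$ and $g$ by $\rho'$-squares, and expand $\int|T_R(f,g)|^2W^{-1}dx$ as a sum over quadruples of such squares, with centres $c_1,\dots,c_4$.

If $|c_1+c_2-c_3-c_4|>10\rho'$, we apply Lemma \ref{corr}(a) to each quadruple of points. The derivatives of $W^{-1}$ in $x/R$, up to any fixed order, are $O((N\rho)^C)$. So all these terms together contribute $O(N^4(N\rho)^C(\rho')^{-1/2}R^2)$. This is $O(R^2)$ if $C_1$ is large.

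We bound the remaining terms pointwise. For a $\rho'$-square $Q$, put $\mathfrak a(Q)=\sum_{q\subset Q}a_q$ and $\mathfrak b(Q)=\sum_{q'\subset Q}b_{q'}$. By the inequalities of Young and H\"older, these terms are at most a constant times
\[\|\mathfrak a*\mathfrak b\|_{\ell^2}^2\le\|\mathfrak a\|_{4/3}^2\|\mathfrak b\|_{4/3}^2\le m\,W^{3/2}.\]
Thus $\int|T_R(f,g)|^2W^{-1}\lesssim m\int W^{1/2}$, and
\[\int|T_R(f,g)|^{2/3}\le\Big(\int|T_R(f,g)|^2W^{-1}\Big)^{1/3}\Big(\int W^{1/2}\Big)^{2/3}\lesssim m^{1/3}\int W^{1/2}.\]

The restriction theorem for the circle \cite{Zy} gives $\|\widehat u\|_{L^{4/3}(|\xi|=2^{-1/2})}\lesssim\|u\|_{L^s(\R^2)}$ for $1\le s<\frac43$. Apply it to $u=\sum_yf_q(y)\varphi(\cdot-y)$. It shows that the angular integral of $a_q^{4/3}$ is $\lessapprox|E\cap q|$, and similarly for $b_{q'}$. By Cauchy--Schwarz, $\int W^{1/2}\lessapprox R^2|E|^{1/2}|F|^{1/2}$.
\end{proof}

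\section{Oscillatory kernel estimates}\label{s7}

Part (a) of the next lemma is proved by angular stationary phase, like the diagonal correlation estimate in \cite{CS}.

\begin{lemma}\label{corr}
Let $n\ge2$ and $\Phi_i(x)=(2|x-m_i|^2+b_i)^{1/2}$, where $|m_i|\lesssim R$ and $b_i\in\R$. Let $A$ be supported where $|x|\lesssim R$ and $\frac R2\le\Phi_1,\Phi_2\le2R$. Suppose that $|\partial^\gamma A|\le R^{-|\gamma|}$ for $|\gamma|\le C_n$, and put $I=\int e(\Phi_1-\Phi_2)A\,dx$.
\begin{enumerate}
\item[(a)] We have $|I|\lesssim R^n(1+|m_1-m_2|)^{-\frac{n-1}2}$.
\item[(b)] Suppose that $b_i\ge cR^2$, and that $|m_1-m_2|/R+|b_1-b_2|/R^2$ is sufficiently small in terms of $c$. Then $|I|\lesssim_cR^n(1+|m_1-m_2|)^{-\frac n2}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Put $\Delta=m_2-m_1$ and $x=m_1+t\omega$ with $\omega\in\mathbb S^{n-1}$. Then $\Phi_1$ does not depend on $\omega$, and $\Phi_2^2=2t^2+2|\Delta|^2+b_2-4t\,\omega\cdot\Delta$. Up to a constant, $\Phi_2$ is $t|\Delta|/R$ times a function of $\omega\cdot\Delta/|\Delta|$. On the support of $A$, this function has first derivative of size $\sim1$ and bounded higher derivatives. A height function on the sphere has only nondegenerate critical points. So the integral in $\omega$ is $O((1+t|\Delta|/R)^{-(n-1)/2})$. Integrate this against $t^{n-1}dt$ over $t\lesssim R$.

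(b) Put $P_i=(m_i,\sqrt{b_i/2})\in\R^{n+1}$, so that $\Phi_i=\sqrt2\,|(x,0)-P_i|$. Let $\mathbf n(x,P)$ be the unit vector pointing from $P$ to $(x,0)$. Then
\[\Phi_1-\Phi_2=\sqrt2\,|P_2-P_1|\int_0^1\frac{P_2-P_1}{|P_2-P_1|}\cdot\mathbf n\big(x,P_1+t(P_2-P_1)\big)\,dt .\]
On our region, $x/R\mapsto\mathbf n(x,P_1)$ is a diffeomorphism onto a subset of $\mathbb S^n$, with bounds depending only on $c$. So the integral above is a small smooth perturbation of a height function on $\mathbb S^n$. Its critical points are therefore uniformly nondegenerate, and stationary phase gives the claim.
\end{proof}

\begin{proof}[Proof of Lemma \ref{fold}]
\emph{One block.} Fix $y$, and restrict $x$ and $z$ to rescaled cubes of side $c\delta$, with $c$ small. Put $Z=(w^2z_1,wz_2)$ and $\mathcal M=\partial_{\tilde x}\partial_Z\Phi$. Since $\nabla_Z\Phi=-(\eta_1/w^2,\eta_2/w)$, the matrix $\mathcal M$ is bounded with all its rescaled derivatives, by \eqref{smooth}. We have
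\[\partial_x\partial_z\Phi=-\Phi^{-1}\big(I-(\xi+\eta)\otimes\eta\big),\qquad1-(\xi+\eta)\cdot\eta=R^2D_1/\Phi^2 .\]
Hence $|\det\mathcal M|\sim|D_1|/w^2$.

For a regular piece, $|\det\mathcal M|\sim\delta$, while $\mathcal M$ varies by $O(c\delta)$ on the block. Put $\psi=\Phi(x,y,z)-\Phi(x,y,z')$. It follows that
\[|\nabla_{\tilde x}\psi|\gtrsim\delta|Z-Z'|,\qquad|\partial_{\tilde x}^\gamma\psi|\lesssim|Z-Z'|\quad(|\gamma|\geq1).\]
Integrating by parts at scale $\delta$, we see that the kernel of the adjoint composed with the operator is
\[O\Big(wR^2\int(1+\delta|\nabla_{\tilde x}\psi|)^{-3}\,d\tilde x\Big),\]
where the integral is over the cube. The map $Z'\mapsto\nabla_{\tilde x}\psi$ is injective with Jacobian $\sim\delta$, and $dz'=w^{-3}dZ'$. By Schur's test, the squared norm of the block is
\[O(wR^2\cdot\delta^2\cdot w^{-3}\cdot\delta^{-3})=O(R^2w^{-2}\delta^{-1}).\]
When $z$ is fixed instead of $y$, the determinant has size $|D_2|/w^2$. If $|D_2|\sim w^2$, the same argument gives $O(R^2w^{-2})$.

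The remaining cases occur only for terminal pieces. There we freeze $x_1$ and the first coordinate of the integration variable. The mixed derivative of $\Phi$ in the second coordinates has size $\sim1/R$. So the one-dimensional version of the above argument gives squared norm $O(R)$. The frozen variables range over intervals of lengths $\delta R$ and $\delta w^2R$. By Cauchy--Schwarz, the squared norm of the block is $O(\delta^2w^2R^3)=O(R^\nu R^2w^{-2}\delta^{-1})$.

\emph{Summing the blocks.} If $\delta=1$, there are $O(1)$ blocks, and we take $P_\omega$ to be the identity. Let $\delta<1$, and let $\phi$ be the signed angle from $x-y$ to $x-z$. Then $|\phi|\sim w$. Decompose $A'=\sum_jA_j'$ smoothly, with $\phi$ confined to intervals of length $\delta w$. On the support of $A_j'$, with $t=|x-y|$ and a fixed angle $\phi_j$,
\[x=y+te_\omega,\qquad y-z=t\tan\phi_j\,e_\omega^\perp,\]
up to errors $O(\delta)$ in the rescaled variables. So when $y$ or $z$ is fixed, the cube of $x$ and the cube of the integration variable determine each other up to $O(1)$ choices. Thus each $A_j'$ obeys the bound for one block.

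Since $\xi\cdot(\xi-\eta)=O(\delta w^2)$ and $|\xi|^2+|\eta|^2=1$, we have
\[|\xi|^2=\frac{\cos^2\phi}{1+\cos^2\phi}+O(\delta w^2),\qquad|\eta|^2=\frac1{1+\cos^2\phi}+O(\delta w^2).\]
The directions of $\xi$ and $\eta$ are those of $e_\omega$ and of its rotation by $\phi$, up to $O(\delta w)$. Hence, on the support of $A_j'$, each of $\xi$, $\eta$ and $\xi+\eta$ lies in a $C\delta w^2\times C\delta w$ rectangle depending only on $(\omega,j)$.

For fixed $\omega$, each of these three families of rectangles has bounded overlap in $j$. Indeed, $|\xi|$ determines $|\phi|$ up to $O(\delta w)$, and each of $\eta_2$ and $\xi_2+\eta_2$ determines $\phi$ up to $O(\delta w)$. By (F), the pieces $A_j'$ are almost orthogonal in both the input and the output. This proves \eqref{foldy} and \eqref{foldz}.

Finally, let $P_\omega$ be the projection onto the union over $j$ of the enlarged rectangles for $\eta$. The modulus of $\eta$ determines $|\phi|$ up to $O(\delta w)$, and its direction then determines $\omega$ up to $O(1)$ choices. So these unions have bounded overlap in $\omega$. The last assertion follows from (F).
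\end{proof}

\section{Dimension one}\label{s8}

We prove the positive assertions of Theorem \ref{thm1}. The case $p=\frac12$ is the theorem of \cite{CS}, which states that $\B^{1/2}$ maps $L^1(\R)\times L^1(\R)$ to $L^{1/2,\infty}(\R)$. So let $\frac12<p<1$. The operator $T_R$ now has coefficient $R^{-1-\frac1{2p}}$.

Take the Whitney decomposition into pairs $(I,I')$ with $d_0\sim R^{1/2}$. Thus $|I|=d=2^ld_0\le2R$. Let $I^*$ be a fixed dilate of $I$ containing $I'$. Write $T_I=T_R(f\one_I,g\one_{I'})$, and let $\langle f\rangle_q=(d^{-1}\sum_{I^*}|f|^q)^{1/q}$. Trivially,
\[\|T_I\|_1\lesssim R^24^l\langle f\rangle_1\langle g\rangle_1.\]
We claim also that
\begin{equation}\label{oneD}
\|T_I\|_1\lesssim(1+l)R^22^l\langle f\rangle_1\langle g\rangle_2 .
\end{equation}
It suffices to show, for fixed $y\in I$, that $g\mapsto T_R(\delta_y,g\one_{I'})$ has norm $O((1+l)R^{3/2}d^{-1/2})$ from $\ell^2$ to $L^1$. The region $|x-y|\lesssim2^{-l}R$ obeys this bound by Cauchy--Schwarz, and this also covers $l=0$.

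On each of the $O(l)$ remaining dyadic regions $|x-y|\sim t$, the derivative $\partial_x\partial_z\Phi=-(x-y)(z-y)/\Phi^3$ has size $\sim td/R^3$. Each further derivative in $x$ costs at most a factor $1/t$. So the kernel of the adjoint composed with the operator is $O(t(1+t^2d|z-z'|/R^3)^{-2})$. The norm from $\ell^2$ to $L^2$ is therefore $O(R^{3/2}(td)^{-1/2})$, and Cauchy--Schwarz in $x$ gives \eqref{oneD}.

Interpolate between the trivial bound, \eqref{oneD} and its mirror image, and recall that averages increase with the exponent. For $q_1,q_2\ge1$ with $\frac1q=\frac1{q_1}+\frac1{q_2}$, we get
\[\|T_I\|_1\lesssim(1+l)R^2\,2^{l\max\{1,\frac2q-2\}}F_I,\qquad F_I=\langle f\rangle_{q_1}\langle g\rangle_{q_2}.\]
Since $1<\frac1p<2$, we have $\max\{1,\frac2q-2\}<\frac1p$ when $q$ is close to $p$. Hence, for some $\epsilon>0$,
\begin{equation}\label{oneD2}
\|R^{-1-\frac1{2p}}T_I\|_1\lesssim2^{-\epsilon l}R^{1-\frac1p}d^{\frac1p}F_I .
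\end{equation}

\emph{Weak type.} Take $q_i=p_i$, normalize $f$ and $g$, and define $\mu,\Omega$ by \eqref{omega}. Then $d^{1/p}F_I\lesssim\mu(I^*)^{1/p}$. Put $r(y)=\operatorname{dist}(y,\Omega^c)$. For $y\in I^*$ we have $\mu(I^*)\lesssim\lambda^p(d+r(y))$, and $T_I$ vanishes outside $\Omega$ unless $r(y)\lesssim R$. Thus
\[\|\B^\alpha(f,g)\|_{L^1(\Omega^c)}\lesssim\lambda^{1-p}\sum_l2^{-\epsilon l}\int\sum_{R\gtrsim4^l+r(y)}\Big(\frac{2^lR^{1/2}+r(y)}R\Big)^{\frac1p-1}d\mu(y)\lesssim\lambda^{1-p}.\]
This gives weak type.

\emph{Strong type.} Let $p_1,p_2>1$, and take $q_i<p_i$ close to $p_i$. Extend $f,g$ to step functions on $\R$, and put $\mathfrak F=M(|f|^{q_1})^{1/q_1}M(|g|^{q_2})^{1/q_2}$. Then $\|\mathfrak F\|_p\lesssim\|f\|_{p_1}\|g\|_{p_2}$ and $F_I\lesssim\inf_I\mathfrak F$.

Group the intervals $I$ by the dyadic interval $J$ of length $4R$ that contains them. Each group has output supported in a set of measure $O(R)$. By \eqref{oneD2} and H\"older's inequality,
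\begin{align*}
\|\B^\alpha(f,g)\|_p^p&\lesssim\sum_l2^{-\epsilon pl}\sum_{R,J}d\,\Big(\sum_{I\subset J}F_I\Big)^p\\
&\lesssim\sum_l2^{-\epsilon pl}\sum_{k\in\Z}2^{kp}\sum_{R,J}d\,\big(\#\{I\subset J\cap\Omega_k\}\big)^p,
\end{align*}
where $\Omega_k=\{\mathfrak F>2^k\}$.

Write $\Omega_k$ as the union of its maximal dyadic intervals $L$, and use subadditivity of the $p$-th power. For fixed $l$, the interval $L$ contributes only at scales with $d\le|L|$. It contributes $O(|L|(d/R)^{1-p})$ when $4R\le|L|$, and $O(|L|(d/|L|)^{1-p})$ when $4R>|L|$. Since $d\sim2^lR^{1/2}\lesssim R$, both series in $R$ are geometric with sum $O(|L|)$. Hence $\|\B^\alpha(f,g)\|_p^p\lesssim\sum_k2^{kp}|\Omega_k|\lesssim\|\mathfrak F\|_p^p$. \qed

\section{Necessary conditions}\label{s9}

We return to functions on $\R^n$. Note that
\[\B^\alpha(\varphi,g)(x)=\int K^\alpha(x,x-z)g(z)\,dz.\]
We use the asymptotic formula $K^\alpha(X)=c|X|^{-n-\alpha-\frac12}(\cos(2\pi|X|-\gamma)+o(1))$, where $c\ne0$ and $\gamma$ are constants.

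\subsection{The condition $p_i<\frac{2n}{n+1}$}
Let $n\ge2$, and let $g\in C_c^\infty$ be real and radial. As $|x|\to\infty$,
\[\B^{\alpha(p)}(\varphi,g)(x)=c'|x|^{-n/p}\big(\widehat g(e_1/\sqrt2)\cos(2\pi\sqrt2|x|-\gamma)+o(1)\big).\]
So weak type forces $|\widehat g(e_1/\sqrt2)|\lesssim\|g\|_{p_2}$ for all such $g$. By duality, the Fourier transform of the surface measure on the sphere lies in $L^{p_2'}$. This means that $p_2<\frac{2n}{n+1}$, and the same holds for $p_1$ by symmetry. Theorem \ref{thm2} is now proved.

\subsection{The condition $\frac1p\ge\frac32-\frac1n$}
Let $n\ge3$. We use the familiar additive structure of the lattice points on a paraboloid. Fix a large integer $L$, and put
\[f=g=\sum_{k\in\{1,\dots,L\}^n}\varphi(\cdot-Rk).\]
For $R$ large, $\|f\|_{p_1}\|g\|_{p_2}\sim L^{n/p}$. Let $r(P)$ be the number of pairs $(k,k')$ with $(k+k',|k|^2+|k'|^2)=P$. There are $O(L^{n+2})$ values of $P$, so $\sum r(P)^2\gtrsim L^{3n-2}$.

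For $P=(v,s)$ put $\Phi_P(x)=(2|x|^2-2x\cdot v+s)^{1/2}$. Fix a ball $B$ of radius $L$ on which every $\Phi_P\sim L$. As $R\to\infty$, uniformly for $x\in B$,
\[R^{n/p}\B^{\alpha(p)}(f,g)(Rx)=c\sum_Pr(P)\Phi_P^{-n/p}\cos(2\pi R\Phi_P-\gamma)+o(1).\]
The polynomials $\Phi_P^2$ are irreducible and pairwise non-proportional. So $1$ and the functions $\Phi_P$ are linearly independent. Every nontrivial integer combination of the $\Phi_P$ is thus a nonconstant analytic function on $B$.

By the Riemann--Lebesgue lemma, the second and fourth moments of the sum above converge to those of the same sum with independent uniform phases. By the Paley--Zygmund inequality, the sum has modulus $\gtrsim L^{-n/p}(\sum r(P)^2)^{1/2}$ on a fixed proportion of $B$. Hence $\|\B^{\alpha(p)}(f,g)\|_{p,\infty}\gtrsim L^{(3n-2)/2}$ for large $R$. Weak type therefore forces $\frac1p\ge\frac32-\frac1n$. Theorem \ref{thm3} is now proved.

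\subsection{Dimension one}
Let $\psi\ge0$ be a bump function supported in $[1,2]$, let $c$ be small, and put $g_R(z)=e(z/\sqrt2)\,\psi(z/(c\sqrt R))$. For $x\in[R,2R]$ and $0\le y,z\le2c\sqrt R$,
\[\Phi=\sqrt2\,x-(y+z)/\sqrt2+O(c^2).\]
So the term with the plus sign in \eqref{kernel} does not oscillate against $g_R$, while the other term is negligible by integration by parts. On $[R,2R]$ we get
\[|\B^\alpha(g_R,g_R)|\gtrsim R^{-\frac12-\alpha},\qquad|\B^\alpha(\varphi,g_R)|\gtrsim R^{-1-\alpha}.\]
The first bound shows that weak type requires $\frac1p-\frac12-\alpha\le\frac1{2p}$, that is, $\alpha\ge\frac12(\frac1p-1)$.

Now let $p_1=1$ and $\alpha=\frac12(\frac1p-1)=\frac1{2p_2}$. Take $g=\sum\pm R^{-\frac1{2p_2}}g_R$, where the sum is over $J$ large powers of $4$ and the signs are random. Then $\|g\|_{p_2}\sim J^{1/p_2}$. By Khintchine's inequality and the second bound, the expectation of $\|\B^\alpha(\varphi,g)\|_p^p$ is $\gtrsim J$. Since $p<p_2$, strong type fails. The case $p_2=1$ is symmetric, and this completes the proof of Theorem \ref{thm1}.

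\end{document}
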